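\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\sT}{\mathsf{t}}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Regular ADHM instantons with commuting moduli\\
on the quantum Euclidean space $\RR_q^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the selfduality equation of the $SO_q(4)$-covariant differential
calculus on $\RR_q^4$ by an ADHM construction whose input consists of
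ordinary complex matrices. For every $q>0$, $q\ne1$, every rank $N\ge2$ and
every charge $k\ge1$ we obtain a real manifold of dimension $4Nk$ of
solutions. They are given in an everywhere regular gauge and their field
strength decays as $|x|^{-4}$. Two of them are gauge equivalent exactly when
their data differ by a constant $U(N)$ rotation, which for $N=2$ leaves the
classical number $8k-3$ of parameters. Every classical $SU(N)$ instanton is a
limit of these solutions as $q\to1$. In contrast with the multi-instantons
previously known on this space, no noncommuting sizes or centers have to be
adjoined to the algebra. We also find a regular abelian instanton of charge
one.
\end{abstract}

\section{Introduction}

The ADHM construction \cite{ADHM} reduces the selfduality equation on $\RR^4$
to quadratic equations for finitely many matrices. It survives the Moyal
deformation \cite{NS,KKO} and toric deformations \cite{BL,BvS,CLS}. Less is
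known for the quantum Euclidean space $\RR_q^4$ of \cite{FRT}, where the
commutation relations between functions and forms are governed by a braid
matrix whose square is not the identity.

Fiore \cite{Fio07,Fio06} arranged the coordinates of $\RR_q^4$ into a
$q$-quaternion and found rank two solutions of 't~Hooft type. His
$k$-instanton depends on $5k$ additional generators, the sizes and the
coordinates of the centers, which have nontrivial commutation relations with
one another and with the coordinates. It is obtained in a singular gauge. The
singularities are removed for $k\le2$, and their removal for larger $k$ is
conjectured. From these solutions he inferred that the moduli space should be
noncommutative. Noncommuting moduli also appear in the earlier twistor
construction of Zupnik \cite{Zup}.

Here we construct instantons of every rank $N\ge2$ and charge $k$ on
$\RR_q^4$ itself, with the same calculus and the same Hodge map. They are
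regular, and they depend on the full classical number of parameters, all of
which are ordinary real numbers. The starting point (section \ref{quat}) is a
commutation identity between $q$-quaternions and their differentials. In the
undeformed construction one requires a matrix $\Delta(x)^\dagger\Delta(x)$ to
commute with the quaternions. The identity shows that the shifted product
$\Delta(x)^\dagger\Delta(qx)$, which does not commute with them, can still be
moved through $d\bar x$, and this suffices for selfduality (section
\ref{adhm}). With a precise notion of regularity (section \ref{prelim}) we
construct a global regular gauge and compute the charge (section
\ref{regular}). A twistor argument recovers the matrices from the gauge class
of the potential (section \ref{equiv}). Finally (section \ref{moduli}) we
show that admissible matrices exist for every $q$, count them and take the
limit $q\to1$; the main theorem is stated there.

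As in \cite{Fio07}, we impose no antihermiticity condition on the potential,
since the calculus is not real, and we do not define a gauge invariant
action. Our matrices do obey a reality condition, which yields unitary
connections at $q=1$. We do not claim that all solutions arise in this way.
Our regular gauge does not use the particular transformations conjectured in
\cite{Fio07}, and we make no statement about them.

\section{$q$-Quaternions and their differentials}
\label{quat}

We take $q>0$, and $q\neq1$ unless otherwise stated. With the conventions of
\cite{Fio07}, put
\[
\epsilon=(\epsilon_{\alpha\beta})=\begin{pmatrix}0&1\\-q&0\end{pmatrix},\qquad
\epsilon^{-1}=(\epsilon^{\alpha\beta}),\qquad
(\hat R^{\pm1})^{\alpha\beta}_{\gamma\delta}
=q^{\pm1}\delta^\alpha_\gamma\delta^\beta_\delta
+\epsilon^{\alpha\beta}\epsilon_{\gamma\delta}.
\]
Note that $\epsilon^2=-qI_2$. For any $2\times2$ matrix $a$ let
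\[
\bar a:=\epsilon a^T\epsilon^{-1}
=\begin{pmatrix}a^{22}&-q^{-1}a^{12}\\-qa^{21}&a^{11}\end{pmatrix}.
\]
If the entries of $a$ are themselves matrices, they are not transposed. The
algebra $\A$ of polynomials on $\RR_q^4$ is generated by the entries of
$x=(x^{\alpha\alpha'})$, with $\hat Rx_1x_2=x_1x_2\hat R$ and
$x^\dagger=\bar x$. One has $x\bar x=\bar xx=|x|^2I_2$ with $|x|^2$ central.
For any fixed order of the four generators the ordered monomials form a
basis.

In the covariant calculus $(d,\Omega^*)$ of \cite{CSW} the differentials
$\xi=dx$ obey
\begin{equation}
x^{\alpha\alpha'}\xi^{\beta\beta'}=\hat R^{\alpha\beta}_{\gamma\delta}
\hat R^{\alpha'\beta'}_{\gamma'\delta'}\xi^{\gamma\gamma'}x^{\delta\delta'},
\qquad\qquad |x|^2\xi=q^2\xi|x|^2 .                         \label{xxi}
\end{equation}
We use the following facts from \cite{Fio07,Fio06}. Each $\Omega^p$ is free
of rank $\binom4p$ as a left and as a right $\A$-module. The selfdual 2-forms
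make up a sub-bimodule of $\Omega^2$, generated by the entries of
$\xi\bar\xi$. The only linear relation among these four entries is the
vanishing of the $q$-trace.

All relations are homogeneous in $x$. These statements therefore extend to
the algebra $\hA$ of formal power series $f=\sum_{j\ge0}f_j$, where
$f_j\in\A$ has degree $j$. A square matrix over $\hA$ is invertible if and
only if its constant term is. A gauge potential of rank $N$ is an $N\times N$
matrix $A$ of 1-forms over $\hA$. Its field strength is $F=dA+AA$, and gauge
transformations are
\begin{equation}
A\mapsto g^{-1}Ag+g^{-1}dg,\qquad g\in GL_N(\hA).           \label{gauge}
\end{equation}

\begin{lemma}\label{key}
Let $Y$ be a $2\times2$ matrix whose entries commute with those of $x$ and
$\xi$. Then
\[
(qYx+\bar x\bar Y)\,\bar\xi=q\,\bar\xi\,(xY+q\bar Y\bar x).
\]
\end{lemma}

\begin{proof}
Applying $\hat R^{-1}$ to the primed indices in (\ref{xxi}) gives
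\[
q^{-1}x^{\alpha\alpha'}\xi^{\beta\beta'}
+\epsilon^{\alpha'\beta'}(x\epsilon\xi^T)^{\alpha\beta}
=q\,\xi^{\alpha\alpha'}x^{\beta\beta'}
+\epsilon^{\alpha\beta}(\xi^T\epsilon x)^{\alpha'\beta'} .
\]
Contract with $Y^{\beta'\alpha}$ and read the result as a matrix with indices
$\alpha',\beta$:
\[
q^{-1}x^TY^T\xi^T+\epsilon^{-1}Yx\epsilon\xi^T
=q\,\xi^TY^Tx^T+\xi^T\epsilon xY\epsilon^{-1}.
\]
Now multiply by $q\epsilon$ on the left and by $\epsilon^{-1}$ on the right,
and use that $\epsilon^2$ is a scalar.
\end{proof}

\section{Analytic preliminaries}
\label{prelim}

Let $\cC_q$ be the $C^*$-algebra of $SU_q(2)$ \cite{Wor}. It is the universal
$C^*$-algebra generated by the entries of a $q$-quaternion $T$ with
$|T|^2=1$. We evaluate $f\in\hA$ on the quantum sphere of radius $r$ by
substituting $x=rT$:
\[
f[r]:=\sum_{j\ge0}r^jf_j(T).
\]
We call $f$ {\it analytic} if this series converges in $\cC_q$ for small $r$
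and extends to a real analytic function $[0,\infty)\to\cC_q$, still denoted
$f[r]$. Such an element has no pole at the origin or anywhere else.

Functions change when they are moved through differentials, and regularity
should hold in any ordering. Write $\xi^i$, $i=1,\dots,4$, for the entries of
$\xi$ and define degree preserving homomorphisms $\sigma,\tau:\hA\to
M_4(\hA)$ by
\[
f\xi^i=\xi^j\sigma(f)_{ji},\qquad\qquad \xi^if=\tau(f)_{ij}\xi^j .
\]
A {\it shift of length $l\ge0$} is a composition $\vs$ of $l$ of these maps,
applied entrywise. By (\ref{xxi}), $\vs(|x|^2)$ is $|x|^2$ times a positive
multiple of the unit matrix. Let $\cO_m$ be the algebra of those $f\in\hA$
all of whose shifts of length at most $m$ have analytic entries. By the
coefficients of a form we mean those written to the right of the $\xi$'s. If
the coefficients of a $p$-form lie in $\cO_p$, they remain analytic wherever
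they are placed among the $\xi$'s.

\begin{lemma}\label{calc}
(i) If $f\in\cO_m$, $m\ge1$, the coefficients of $df$ lie in $\cO_{m-1}$.

(ii) Let $H$ be a square matrix over $\A$ such that $\vs(H)[r]$ is invertible
for all $r\ge0$ and all shifts of length at most $m$. Then $H^{-1}$ has
entries in $\cO_m$.
\end{lemma}

\begin{proof}
(i) Let $df=\xi^ig_i$. Differentiating $f|x|^2=|x|^2f$ gives
\[
(q^2-1)(df)|x|^2=f\,d|x|^2-(d|x|^2)f ,
\]
so $g_i|x|^2\in\cO_{m-1}$. The series $\vs(g_i|x|^2)[r]$ is a positive
multiple of $r^2\vs(g_i)[r]$, and we may divide it by $r^2$.

(ii) The inverse of $\vs(H)[r]$ is real analytic on $[0,\infty)$, and its
Taylor series at $0$ is $\vs(H^{-1})[r]$.
\end{proof}

\section{$q$-Deformed ADHM instantons}
\label{adhm}

Let $B_1,B_2$ be complex $k\times k$ matrices and $\Lambda_1,\Lambda_2$
complex $k\times N$ matrices. Set
\[
Y=\begin{pmatrix}B_1&-qB_2\\B_2^\dagger&B_1^\dagger\end{pmatrix},\qquad
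\Lambda=\begin{pmatrix}\Lambda_1\\ \Lambda_2\end{pmatrix},
\]
so that $Y^\dagger=\bar Y$. We identify $\CC^{2k}=\CC^2\otimes\CC^k$ and let
$2\times2$ and $k\times k$ matrices act on the respective factor. We call
$\cD=(Y,\Lambda)$ a {\it datum} if
\begin{equation}
Y\bar Y+\Lambda\Lambda^\dagger=I_2\otimes C                  \label{datum}
\end{equation}
for an invertible $k\times k$ matrix $C$. Apart from invertibility, this
means
\begin{equation}
\begin{array}{l}
B_1B_2-qB_2B_1+\Lambda_1\Lambda_2^\dagger=0,\\[4pt]
{}[B_1,B_1^\dagger]+q^2B_2B_2^\dagger-B_2^\dagger B_2
+\Lambda_1\Lambda_1^\dagger-\Lambda_2\Lambda_2^\dagger=0 .
\end{array}                                                  \label{eqs}
\end{equation}
At $q=1$ these are the ADHM equations. Put $n=N+2k$ and define
\begin{equation}
L=\big(\Lambda,\ \bar x-Y\big),\qquad
M=\begin{pmatrix}\Lambda^\dagger\\ qx-\bar Y\end{pmatrix},\qquad
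\iota=\begin{pmatrix}0\\ I_{2k}\end{pmatrix},                \label{LM}
\end{equation}
of sizes $2k\times n$, $n\times 2k$ and $n\times2k$. Thus $M$ is the adjoint
of $L$ taken at $qx$. By (\ref{datum}),
\begin{equation}
H:=LM=C+q|x|^2-(qYx+\bar x\bar Y).                           \label{H}
\end{equation}
This matrix is invertible over $\hA$, and
\[
P:=I_n-MH^{-1}L
\]
is an idempotent. Its constant term $P_0$ is an orthogonal projector of rank
$N$. A {\it frame} is a pair of matrices $u,\tilde u$ over $\hA$ with
$\tilde uu=I_N$ and $u\tilde u=P$. Frames always exist, as we show in section
\ref{regular}.

\begin{prop}\label{sd}
For any datum and any frame, $A:=\tilde u\,du$ has the selfdual field
strength
\begin{equation}
F=q\,(\tilde u\iota)\;\xi\bar\xi\;G^{-1}(\iota^Tu),\qquad
G:=C+q^3|x|^2-q(xY+q\bar Y\bar x).                           \label{F}
\end{equation}
The gauge class of $A$ depends only on the datum.
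\end{prop}

\begin{proof}
Since $Lu=0$ and $\tilde uM=0$, the usual computation \cite{Ati} gives
\begin{equation}
F=d\tilde u\,(I_n-P)\,du=\tilde u\,dM\,H^{-1}dL\,u
=q\,(\tilde u\iota)\,\xi H^{-1}\bar\xi\,(\iota^Tu).          \label{F1}
\end{equation}
By (\ref{xxi}), (\ref{H}) and Lemma \ref{key} we have $H\bar\xi=\bar\xi G$.
The constant term of $G$ is $C$, so $G$ is invertible and
$H^{-1}\bar\xi=\bar\xi G^{-1}$. This proves (\ref{F}), and $F$ is selfdual
because the selfdual forms are a bimodule. Any other frame has the form
$ug,\,g^{-1}\tilde u$, which changes $A$ by (\ref{gauge}).
\end{proof}

The usual requirement that $H$ be proportional to $I_2$ cannot be met by
numerical matrices with $Y\neq0$. Indeed, suppose
$Y_1x+\bar xY_2=\ell(x)I_2$ with numerical $Y_1,Y_2$. Multiplying by
$\epsilon^{-1}$ gives an equation $W_1x+x^TW_2=\ell(x)\epsilon^{-1}$, whose
diagonal entries force $W_2=-W_1^T$. The left side is then antisymmetric,
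while $\epsilon^{-1}$ is not. Hence $\ell=0$, and then $Y_1=Y_2=0$.

\subsubsection*{Recovering the instanton centered at the origin}

For $N=2$, $k=1$, $Y=0$ and $\Lambda=\rho I_2$ we can take
\[
u=\begin{pmatrix}\bar x\\-\rho\end{pmatrix},\qquad
\tilde u=\frac1{\rho^2+q|x|^2}\,(qx,\,-\rho),\qquad
A=q\,x\bar\xi\,\frac1{\rho^2+q^3|x|^2}.
\]
Let $\theta$ be the 1-form of \cite{Fio07}, for which
$x\bar\xi+\xi\bar x=(q^2-1)\theta|x|^2I_2$. Then
\[
A-\theta I_2=\xi\frac{\bar x}{|x|^2}\,l
+\theta I_2\Big(1+\frac{\rho^2}{q|x|^2}\Big)l,\qquad
l=\frac{-q|x|^2}{\rho^2+q^3|x|^2}.
\]
This is a member of the family $A_l$ of \cite{Fio07}, with
$\bar\rho^2=\rho^2/q$.

\subsubsection*{Comparison with other ADHM constructions}

Zupnik \cite{Zup} obtains a selfdual curvature of ADHM form on a $q$-twistor
space. There the moduli are braided with the coordinates, and the frames are
introduced through commutation relations. The idea that instantons on a
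quantum group space-time can have commuting moduli is due to Frenkel and
Jardim \cite{FJ}. They use undeformed ADHM data on a different, twisted
algebra, whose determinant is not central. Equations with a $q$-commutator
like the first of (\ref{eqs}) occur in \cite{KKO,CLS}, again for other
space-times. On the Connes--Landi sphere, noncommuting parameters were gauged
away in \cite{BL}. Projectors of every charge over the suspension of
$SU_q(2)$, which is the sphere of \cite{DLM}, are given in \cite{DHHMW} as
$K$-theory classes.

\section{Regular gauge and topological charge}
\label{regular}

We build a frame by radial parallel transport, using Kato's transformation
function \cite{Kato}. Let $\dot f=\sum_jjf_j$. This derivation of $\hA$
commutes with the shifts and acts as $r\,d/dr$ on $f[r]$. The matrix
$Z=[\dot P,P]$ has no constant term, so the equation
\[
\dot U=ZU,\qquad U_0=I_n
\]
determines $U\in GL_n(\hA)$ degree by degree. From $P^2=P$ we get
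$[Z,P]=\dot P$. Hence $U^{-1}PU$ is constant, that is, $P=UP_0U^{-1}$. Write
$P_0=u_0u_0^\dagger$ with $u_0^\dagger u_0=I_N$. Then
\begin{equation}
u=Uu_0,\qquad\qquad \tilde u=u_0^\dagger U^{-1}              \label{frame}
\end{equation}
is a frame.

We call a datum {\it $m$-regular} if $\vs(H)[r]$ is invertible for all
$r\ge0$ and all shifts of length at most $m$. The function
$\vs(H)[r]/(1+r^2)$ extends continuously to the compact interval
$[0,\infty]$, with a positive scalar value at $\infty$. Therefore
$m$-regularity is an open condition on the datum.

The group $K_1(\cC_q)$ is infinite cyclic, generated by $[\bar T]=-[T]$ (see
\cite{DHHMW}; for $q>1$ use $SU_q(2)\cong SU_{1/q}(2)$). An invertible matrix
over $\cC_q$ has {\it winding number} $k$ if its class is $k[\bar T]$.

\begin{prop}\label{reg}
For an $m$-regular datum with $m\ge4$ and the frame (\ref{frame}):

(i) $u,\tilde u$ have entries in $\cO_m$, and $A$ has coefficients in
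$\cO_{m-1}$;

(ii) as $r\to\infty$, the coefficients of $F$ are $O(r^{-4})$ and those of
$FF$ are $O(r^{-8})$;

(iii) $u[r]\to\binom{g_\infty}{0}$ as $r\to\infty$, where
$g_\infty\in GL_N(\cC_q)$ has winding number $k$.
\end{prop}

\begin{proof}
(i) Fix a shift $\vs$ of length at most $m$. By Lemma \ref{calc},
$p(r):=\vs(P)[r]$ is analytic on $[0,\infty)$. The linear equations
\[
y'=[p',p]\,y,\qquad \tilde y'=-\tilde y\,[p',p],\qquad y(0)=\tilde y(0)=1
\]
in a Banach algebra have analytic solutions on $[0,\infty)$. Their Taylor
coefficients obey the same recursions as those of $\vs(U)[r]$ and
$\vs(U^{-1})[r]$. So $U^{\pm1}$ have entries in $\cO_m$, and Lemma \ref{calc}
gives the statement on $A$.

(ii) The matrices $\vs(M)[r]/r$, $\vs(L)[r]/r$ and $\vs(H)[r]/r^2$ are
polynomials in $1/r$, the last one with invertible constant term. Hence $p$
is analytic in $1/r$ near $\infty$, and $x\bar x=|x|^2I_2$ shows that
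$p(\infty)=1-\iota\iota^T$. In particular $p'=O(r^{-2})$ is integrable, so
$y$ and $\tilde y$ have limits at $\infty$. It follows that the shifts of
$\tilde u\iota=\tilde uP\iota$ and of $\iota^Tu=\iota^TPu$ are $O(r^{-1})$.
Those of $H^{-1}$ are $O(r^{-2})$. Moving the differentials to the left in
(\ref{F1}), or in its square, involves shifts of length at most $4$.

(iii) Since $u=Pu$ and $\tilde u=\tilde uP$, the limits of $u[r]$ and
$\tilde u[r]$ have the form $\binom{g_\infty}0$ and $(\tilde g_\infty,0)$.
The frame relations give $\tilde g_\infty=g_\infty^{-1}$. The square matrix
$\big(u[r],\,M[r]/(1+r)\big)$ is invertible for every $r$; its inverse has
the block rows $\tilde u[r]$ and $(1+r)(H^{-1}L)[r]$. It is numerical at
$r=0$ and tends to ${\rm diag}(g_\infty,\,qT\otimes I_k)$ as $r\to\infty$.
Hence $[g_\infty]+k[T]=0$.
\end{proof}

The matrix $g_\infty$ compares the regular trivialization on $\RR_q^4$ with
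the trivialization at infinity. Its winding number is what we call the
{\it charge}, as in the undeformed theory. By (ii), the integral of
$\tr(F\,{}^*\!F)$ converges absolutely for the invariant integration
\cite{Ste} given by the Haar state on $\cC_q$ and the radial measure
$r^3dr$.

\section{Gauge equivalent solutions}
\label{equiv}

To count solutions we must recover the datum from the gauge class. We adapt
Ward's correspondence \cite{Ward} and the lifting of bundle maps to monads
(see \cite{OSS}, and \cite{KKO} for noncommutative projective spaces).

Let $\Pi$ be the quantum plane with generators $\pi^1,\pi^2$ and relation
$\pi^1\pi^2=q\pi^2\pi^1$, that is, $\pi^T\epsilon\pi=0$. Let $\cS$ be the
braided tensor product \cite{Maj} of $\Pi$ and $\hA$, with cross relations
$x^{\alpha\alpha'}\pi^{\beta'}=\hat R^{\alpha'\beta'}_{\gamma'\delta'}
\pi^{\gamma'}x^{\alpha\delta'}$. Explicitly,
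\begin{equation}
\begin{array}{ll}
x^{\alpha1}\pi^1=q\pi^1x^{\alpha1},\qquad&
x^{\alpha1}\pi^2=\pi^2x^{\alpha1}+(q-q^{-1})\pi^1x^{\alpha2},\\[4pt]
x^{\alpha2}\pi^1=\pi^1x^{\alpha2},&x^{\alpha2}\pi^2=q\pi^2x^{\alpha2}.
\end{array}                                                  \label{xpi}
\end{equation}
Multiplication identifies $\cS$ with $\Pi\otimes\hA$ and with
$\hA\otimes\Pi$. Define the column $\omega=x\epsilon\pi$. From (\ref{xpi})
and the relations of $\A$ one finds in turn
\begin{equation}
\begin{array}{ll}
\omega^\alpha=\pi^2x^{\alpha1}-q^{-1}\pi^1x^{\alpha2},\qquad&
\pi^T\bar x=\omega^T\epsilon,\\[4pt]
\omega^\alpha\pi^{\beta'}=\pi^{\beta'}\omega^\alpha,&
\omega^1\omega^2=q\omega^2\omega^1 .
\end{array}                                                  \label{om}
\end{equation}
The {\it twistor algebra} $\cR\subset\cS$ is generated by $\pi$ and $\omega$.
It is graded by the degree in $\pi$, so its four generators have degree one.

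Let $\mathcal N$ be the free right $\cS$-module on $e^1,e^2$, with left
action
\[
x^{\alpha\alpha'}e^\beta=\hat R^{\alpha\beta}_{\gamma\delta}e^\gamma
x^{\delta\alpha'},\qquad\qquad
\pi^{\alpha'}e^\beta=q^{-1}e^\beta\pi^{\alpha'} .
\]
This action respects the relations of $\A$ by the braid equation. It respects
(\ref{xpi}) because those relations involve only the primed indices. Since
$\hat R$ is invertible, the $e^\alpha$ also generate $\mathcal N$ as a left
module, and they do so freely by a dimension count in each bidegree. By
(\ref{xxi}), $\xi^{\alpha\alpha'}\mapsto e^\alpha\pi^{\alpha'}$ defines an
$\hA$-bimodule map from 1-forms to $\mathcal N$. Composing it with $d$ gives
a derivation $\delta$ of $\hA$. We extend it to $\cS$ by $\delta\pi=0$, which
is compatible with (\ref{xpi}) because $\hat R\,\pi\pi=q\,\pi\pi$.

\begin{lemma}\label{ker}
$\cR$ is the tensor product of the quantum planes generated by $\pi$ and by
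$\omega$, and $\ker\delta=\cR$.
\end{lemma}

\begin{proof}
Put $z_1=\pi^2$, $z_2=-q^{-1}\pi^1$. Since $\omega$ commutes with $\pi$,
\begin{equation}
\omega^{\alpha_1}\cdots\omega^{\alpha_l}=\sum z_{i_l}\cdots z_{i_1}\,
x^{\alpha_1i_1}\cdots x^{\alpha_li_l}.                       \label{word}
\end{equation}
The algebra $\A$ is graded by the degree in the second column of $x$. For
this grading the top term of
$(\omega^1)^a(\omega^2)^b(x^{11})^i(x^{21})^j\in\Pi\otimes\A$ is
\[
z_2^{a+b}(x^{12})^a(x^{22})^b(x^{11})^i(x^{21})^j .
\]
Hence these products are linearly independent over $\Pi$. This proves the
first statement, and shows that the monomials $f_{ij}=(x^{11})^i(x^{21})^j$
are left independent over $\cR$. Induction on the same degree shows that
every polynomial $\varphi\in\cS$ satisfies
\begin{equation}
(\pi^1)^l\varphi=\sum r_{ij}f_{ij},\qquad r_{ij}\in\cR,      \label{expand}
\end{equation}
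for some $l$.

We have $\delta\omega^\alpha=e^\alpha\pi^T\epsilon\pi=0$, so
$\cR\subset\ker\delta$. Conversely, let $\delta\varphi=0$ with $\varphi$
polynomial. Define a left $\cS$-linear map $\chi:\mathcal N\to\cS$ by
$\chi(e^\alpha)=x^{\alpha1}$. The relation $x^{11}x^{21}=qx^{21}x^{11}$ gives
$\chi(\nu x^{\alpha1})=q^{-1}\chi(\nu)x^{\alpha1}$ for $\nu\in\mathcal N$.
Also $\delta x^{\alpha1}=q\pi^1e^\alpha$. By induction,
\[
\chi(\delta f_{ij})=c_{i+j}\,\pi^1f_{ij},\qquad c_0=0,\qquad
c_{j+1}=q^{-1}c_j+q^{j+1}>0 .
\]
Applying $\chi\delta$ to (\ref{expand}) gives $r_{ij}=0$ for $i+j>0$, so
$(\pi^1)^l\varphi\in\cR$. By (\ref{word}),
$(\pi^2)^c(\omega^1)^a(\omega^2)^b\equiv(\pi^2)^{a+b+c}f_{ab}$ modulo
$\pi^1\cS$, and these elements are linearly independent modulo $\pi^1\cS$.
Thus $\cR\cap\pi^1\cS=\pi^1\cR$. Cancelling $\pi^1$ repeatedly, we get
$\varphi\in\cR$.

For a power series $\varphi$ we apply this to each bihomogeneous component.
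Only finitely many are nonzero, since in $\cR$ the degree in $x$ is at most
the degree in $\pi$.
\end{proof}

So $\cR$ is a polynomial algebra in four skew-commuting variables, and
$\dim\cR_j=\binom{j+3}3$. These variables form a regular sequence of normal
elements, which has the standard consequence
\begin{equation}
{\rm Ext}^i_{\cR}(Q,\cR)=0,\qquad 0\le i\le3,                \label{ext}
\end{equation}
for every finite dimensional graded left or right module $Q$.

A datum defines matrices over $\cR$, of sizes $n\times k$ and $k\times n$:
\[
\sa=M\epsilon\pi=\begin{pmatrix}\Lambda^\dagger\epsilon\pi\\
q\omega-\bar Y\epsilon\pi\end{pmatrix},\qquad
\sB=\pi^TL=\big(\pi^T\Lambda,\ \omega^T\epsilon-\pi^TY\big).
\]
By (\ref{datum}), (\ref{om}) and $\epsilon\bar Y\epsilon=-qY^T$,
\[
\sB\sa=C\,\pi^T\epsilon\pi+q\,\omega^T\epsilon\omega
-q\,\pi^TY\omega+q\,\omega^TY^T\pi=0 .
\]
We call the datum {\it nondegenerate} if the right module $\cR^k/\sB\cR^n$
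and the left module $\cR^k/\cR^n\sa$ are finite dimensional. Both are
generated in degree zero, so it suffices that they vanish in one degree. This
is an open condition.

A {\it morphism} $\cD\to\cD'$ is a pair of numerical matrices $(h,\kappa)$
with
\begin{equation}
\kappa Y=Y'\kappa,\qquad \kappa Y^\dagger=Y'^\dagger\kappa,\qquad
\kappa\Lambda=\Lambda'h,\qquad h\Lambda^\dagger=\Lambda'^\dagger\kappa .
                                                             \label{mor}
\end{equation}
We identify it with $\phi={\rm diag}(h,I_2\otimes\kappa)$. Then
$\phi M=M'\kappa$ and $L'\phi=\kappa L$, whence $\phi P=P'\phi$. The adjoint
of a morphism is a morphism. Unitary morphisms describe an action of
$U(N)\times U(k)$ on the data.

\begin{lemma}\label{free}
If $(0,\kappa)$ is an endomorphism of a nondegenerate datum, then $\kappa=0$.
\end{lemma}

\begin{proof}
The orthogonal projector $E$ onto the range of $\kappa^\dagger\kappa$ is a
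polynomial in $\kappa^\dagger\kappa$ without constant term, so $(0,E)$ is an
endomorphism. Let $k_0$ be the rank of $E$. Then $\sa,\sB$ have as a direct
summand a complex
\[
\cR_{j-1}^{k_0}\longrightarrow\cR_j^{2k_0}\longrightarrow\cR_{j+1}^{k_0}.
\]
The first map is injective by (\ref{ext}) with $i=0$, and the second is onto
for large $j$. Hence $0\ge k_0(\dim\cR_{j-1}-2\dim\cR_j+\dim\cR_{j+1})
=k_0(j+2)$, so $k_0=0$.
\end{proof}

\begin{prop}\label{inj}
The potentials of two nondegenerate data of rank $N$ are gauge equivalent if
and only if $k=k'$ and the data lie in the same orbit of $U(N)\times U(k)$.
\end{prop}

\begin{proof}
A unitary morphism $\phi$ turns a frame $u,\tilde u$ of $\cD$ into a frame
$\phi u,\tilde u\phi^{-1}$ of $\cD'$ with the same potential. Conversely, let
$A=g^{-1}A'g+g^{-1}dg$ and put $\Phi=u'g\tilde u$. Then
$\tilde u'(d\Phi)u=A'g+dg-gA=0$, so
\begin{equation}
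\Phi=P'\Phi P,\qquad P'(d\Phi)P=0,\qquad \Phi\sa=0,\qquad\sB'\Phi=0 .
                                                             \label{Phi}
\end{equation}
Below, $s$ denotes a column over $\cR$ with $\sB s=0$, and $t$ a row over
$\cR$ with $t\sa'=0$.

\smallskip
{\it Step 1: $t\Phi s\in\cR$.} A column $\psi\in\cS^2$ with $\pi^T\psi=0$ is
a right multiple of $\epsilon\pi$. A row $\psi$ with $\psi\epsilon\pi=0$ is a
left multiple of $\pi^T$. Both facts are immediate in $\Pi$, and they pass to
$\cS$ because $\cS$ is free over $\Pi$ on either side. Since
$\pi^TH\epsilon\pi=\sB\sa=0$, we get $H\epsilon\pi=\epsilon\pi f$, where
$f\in M_k(\hA)$ has constant term $C$ and is therefore invertible. Likewise
$Ls=\epsilon\pi\psi$ for some $\psi\in\cS^k$. Hence
\[
(1-P)s=MH^{-1}\epsilon\pi\psi=\sa f^{-1}\psi .
\]
In the same way $t(1-P')$ is a left multiple of $\sB'$. By (\ref{Phi}),
$(\delta\Phi)\sa=0$ and $\sB'\delta\Phi=0$. Therefore
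$\delta(t\Phi s)=tP'(\delta\Phi)Ps=0$, and Lemma \ref{ker} applies.

\smallskip
{\it Step 2: there is a numerical matrix $\phi$ with $t\Phi s=t\phi s$ for
all $s,t$.} Extend $\sB$ and $\sa'$ to graded free resolutions of their
cokernels. That is, choose matrices $\sS_1,\sS_2,\sS_3$ whose homogeneous
columns generate the right kernels of $\sB,\sS_1,\sS_2$, and matrices
$\sT_1,\sT_2$ whose homogeneous rows generate the left kernels of
$\sa',\sT_1$. By (\ref{ext}) the dual complexes are exact in degrees up to
three. For matrices $X$ over $\cR$ this gives
\[
\begin{array}{ll}
\sa'X=0\ \Rightarrow\ X=0,\qquad\qquad&
X\sS_1=0\ \Rightarrow\ X=X'\sB,\\[3pt]
\sT_1X=0\ \Rightarrow\ X=\sa'X',&
X\sS_2=0\ \Rightarrow\ X=X'\sS_1,\\[3pt]
\sT_2X=0\ \Rightarrow\ X=\sT_1X',&
X\sS_3=0\ \Rightarrow\ X=X'\sS_2,
\end{array}
\]
with some $X'$ over $\cR$ in each case. By step 1, $X=\sT_1\Phi\sS_1$ is a
matrix over $\cR$. As $\sT_2X=0$, we have $X=\sT_1X_1$. As $X\sS_2=0$, we
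have $X_1\sS_2=\sa'X_2$. Then $\sa'X_2\sS_3=0$, so $X_2\sS_3=0$ and
$X_2=X_3\sS_2$. Thus $(X_1-\sa'X_3)\sS_2=0$, and $X_1-\sa'X_3=\phi\sS_1$ for
some $\phi$. This gives $\sT_1\Phi\sS_1=\sT_1\phi\sS_1$. Since $\Phi$ has
degree zero in $\pi$, we may replace $\phi$ by its component of degree zero,
which is numerical.

\smallskip
{\it Step 3: $\phi$ is a morphism and $\Phi_0=\phi P_0$.} Taking for $s$ the
columns of $\sa$ gives $\sT_1\phi\sa=0$. So $\phi\sa=\sa'\kappa$, with
$\kappa$ numerical for reasons of degree. Similarly
$\sB'\phi=\tilde\kappa\sB$. The coefficients of $\omega$ in these two
equations show that $\tilde\kappa=\kappa$ and
$\phi={\rm diag}(h,I_2\otimes\kappa)$. The coefficients of $\pi$ give
(\ref{mor}).

Let $v\in\CC^n$ satisfy $P_0v=v$. Then $\sB v=\sum_\alpha
w_\alpha\omega^\alpha$ with $w_\alpha\in\CC^k$. By nondegeneracy,
$w_\alpha(\pi^1)^l=\sB\eta_\alpha$ for some $l$ and $\eta_\alpha\in\cR^n$.
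The column $s=v(\pi^1)^l-\sum_\alpha\eta_\alpha\omega^\alpha$ satisfies
$\sB s=0$, and its part of degree zero in $x$ is $v(\pi^1)^l$. The same
construction applies to rows $\tilde v$ with $\tilde vP_0'=\tilde v$. The
part of degree zero in $x$ of $t\Phi s=t\phi s$ now gives
$\Phi_0=P_0'\phi P_0=\phi P_0$.

\smallskip
{\it Step 4: $\phi$ is invertible.} The orthogonal projector $E$ onto
$\ker\phi$ is a polynomial in $\phi^\dagger\phi$. It is therefore an
endomorphism $(E_1,E_2)$ of $\cD$, and it commutes with $P_0$. Since
$\Phi_0=u_0'g_0\tilde u_0$ is injective on the range of $P_0$, step 3 gives
$EP_0=0$. Using $EM_0=M_0E_2$ and $L_0M_0=C$ we find
\[
0=\tr(EP_0)=\tr E-\tr(I_2\otimes E_2)=\tr E_1 .
\]
So $E_1=0$, and $E_2=0$ by Lemma \ref{free}. Thus $\phi$ is injective and
$k\le k'$. By symmetry $k=k'$, so $\phi$ is invertible. Then
$\phi(\phi^\dagger\phi)^{-1/2}$ is a unitary morphism.
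\end{proof}

No convergence or unitarity of $g$ was assumed. Inequivalent data therefore
give inequivalent potentials for any subgroup of (\ref{gauge}) that one may
choose as the gauge group.

\section{Multi-instanton moduli}
\label{moduli}

Fix $N\ge2$, $k\ge1$ and an order of regularity $m\ge4$. Let $\mathcal X_q$
be the set of $m$-regular nondegenerate data at which the $3k^2$ real
equations (\ref{eqs}) have maximal rank. It is invariant under
$U(N)\times U(k)$. Put $\mathcal M_q=\mathcal X_q/U(k)$.

\begin{theorem}
Let $q>0$, $q\ne1$.

(i) $\mathcal M_q$ is a nonempty real analytic manifold of dimension $4Nk$.

(ii) Each datum in $\mathcal X_q$ defines a selfdual potential of rank $N$
and charge $k$ on $\RR_q^4$, with coefficients in $\cO_{m-1}$ and with field
strength $O(|x|^{-4})$.

(iii) Two points of $\mathcal M_q$ give gauge equivalent potentials if and
only if they lie in the same $U(N)$-orbit. For $N=2$, a nonempty open subset
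of $\mathcal M_q/U(2)$ is a manifold of dimension $8k-3$.

(iv) Every classical selfdual $SU(N)$ connection of charge $k$ on $S^4$ is a
limit of such potentials. More precisely, its ADHM datum is the value at
$q=1$ of a real analytic curve $\cD_q$ with $\cD_q\in\mathcal X_q$ for all
$q\neq1$ close to $1$, and the Taylor coefficients of the potentials converge
to those of the classical potential in the frame (\ref{frame}).
\end{theorem}

\begin{proof}
(i) The unknowns in (\ref{eqs}) have $4k^2+4Nk$ real components, and the
three conditions defining $\mathcal X_q$ are open. So $\mathcal X_q$, if
nonempty, is an analytic manifold of dimension $k^2+4Nk$. The compact group
$U(k)$ acts freely on it, by Lemma \ref{free} applied to $\kappa-1$. It
remains to exhibit one point.

Let $B$ be a real symmetric $k\times k$ matrix with a cyclic vector
$v\in\RR^k$. Then
\begin{equation}
B_1=B,\quad B_2=0,\quad \Lambda_1=(v,0,0,\dots),\quad
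\Lambda_2=(0,v,0,\dots)                                      \label{ex}
\end{equation}
is a datum, with $C=B^2+vv^T$ and $H=C+q|x|^2-B(qx+\bar x)$.

\smallskip
{\it Nondegeneracy.} In $\cR^k/\sB\cR^n$ we have $v\pi^\alpha=0$ and
$w\,(\omega^T\epsilon)_\alpha=Bw\,\pi^\alpha$ for all $w\in\CC^k$. As
$\omega$ commutes with $\pi$, the second relation shows that this module is
spanned by $\CC^k\Pi$. Together the two relations show, by induction on $j$,
that $B^jv$ is annihilated by all monomials of degree $j+1$ in $\pi$. Since
$v$ is cyclic, the module vanishes in degree $k$. The relations of
$\cR^k/\cR^n\sa$ are $\pi^\alpha v^T=0$ and
$q\omega^\alpha w^T=(\epsilon\pi)^\alpha w^TB$, and the same argument
applies.

\smallskip
{\it Regularity.} We choose $B$ so that the solution consists of $k$
instantons of widely separated sizes. Let $s_j=\varepsilon^j$ for
$1\le j\le k$, and $s_j=0$ for $j>k$. Take $v=(s_1,0,\dots,0)^T$, and let
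$B_{j,j+1}=B_{j+1,j}=s_{j+1}$ be the only nonzero entries of $B$. Then $v$ is
cyclic, and the nonzero entries of $C$ are $C_{jj}=s_j^2+s_{j+1}^2$ and
$C_{j,j+2}=C_{j+2,j}=s_{j+1}s_{j+2}$. For any shift,
\[
\vs(H)[r]=C+cr^2-r\,W\otimes B,
\]
where $c>0$ and $W=\vs(qx+\bar x)[1]$ do not depend on $r$ or $\varepsilon$.
Let $D$ be diagonal with entries $D_j=(s_j^2+cr^2)^{1/2}$. The blocks of
$D^{-1}\vs(H)[r]D^{-1}-1$ at distance $0,1,2$ from the diagonal have norms
\[
\frac{s_{j+1}^2}{D_j^2}\le\varepsilon^2,\qquad
\frac{r\,s_{j+1}\|W\|}{D_jD_{j+1}}\le\frac{\varepsilon\|W\|}{\sqrt c},\qquad
\frac{s_{j+1}s_{j+2}}{D_jD_{j+2}}\le\varepsilon ,
\]
and all other blocks vanish. These bounds are uniform in $r$, and there are
finitely many shifts of length at most $m$. By the Neumann series the datum
is $m$-regular for small $\varepsilon$.

\smallskip
{\it Maximal rank.} Adding a small real constant to $B$ preserves
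$m$-regularity and the cyclicity of $v$. Since $q\ne1$, we can choose the
constant so that the eigenvalues of $B$ satisfy $b_\mu\neq qb_\nu$ for all
$\mu,\nu$. Pass to an orthonormal eigenbasis. By cyclicity the $b_\mu$ are
distinct and all $v_\mu$ are nonzero. A variation $X$ of $B_2$ changes the
first equation in (\ref{eqs}) by $(b_\mu-qb_\nu)X_{\mu\nu}$, which is
arbitrary, and leaves the second unchanged to first order. A variation $X$ of
$B_1$ together with a variation $(w,0,\dots)$ of $\Lambda_1$ leaves the first
unchanged and changes the second by
\[
[X-X^\dagger,B]+wv^\dagger+vw^\dagger .
\]
Here $w$ can be chosen to produce any real diagonal, and then $X$ to produce
any hermitean off-diagonal part. So the linearization is onto.

\smallskip
(ii) This follows from Propositions \ref{sd} and \ref{reg}.

\smallskip
(iii) The first statement is Proposition \ref{inj}. The center of $U(N)$ acts
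trivially on $\mathcal M_q$. For $N=2$ and the datum (\ref{ex}), the equation
$\kappa\Lambda=\Lambda h$ reads $I_2\otimes\kappa v=h\otimes v$ and forces
$h$ to be scalar. So the compact three-dimensional group $PU(2)$ acts freely
at this point, hence on an invariant neighborhood of it.

\smallskip
(iv) We use the classical theorem \cite{ADHM,DK,Nak} in the following form.
Every such connection comes from a solution of (\ref{eqs}) with $q=1$ for
which $H(x)$ is invertible at all $x\in\RR^4$, and at such a solution
(\ref{eqs}) has maximal rank. The implicit function theorem gives a curve
$\cD_q$ of data, along which the rank stays maximal.

At $q=1$ the matrices $\sa,\sB$ have rank $k$ at every point
$(\pi,\omega)\ne0$ of $\CC^4$. This is clear if $\pi=0$. Otherwise
$\omega=x\epsilon\pi$ for some $x\in\RR^4$, and it follows from the
invertibility of $H(x)$. By the Nullstellensatz both cokernels vanish in some
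degree. The structure constants of $\cR$ are continuous in $q$, so $\cD_q$ is
nondegenerate for $q$ near $1$.

Suppose that $\cD_{q_i}$ is not $m$-regular for a sequence $q_i\to1$. Passing
to a subsequence, we find a fixed word $\vs$ in $\sigma,\tau$ and radii
$r_i\to r\in[0,\infty]$ such that $X_i=\vs(H)[r_i]/(1+r_i^2)$ is not
invertible over $\cC_{q_i}$. Consider the $C^*$-algebra
$\mathcal Q=\prod_i\cC_{q_i}/\bigoplus_i\cC_{q_i}$ of bounded sequences
modulo null sequences. In it the entries of $T$ obey the relations for $q=1$,
so they define a unital homomorphism $C(SU(2))\to\mathcal Q$. At $q=1$ we
have $\sigma(f)=\tau(f)=fI_4$. Hence the class of $(X_i)$ is the image of a
direct sum of copies of the classical matrix $H[r]/(1+r^2)$, which is
invertible. So $X_i$ is invertible for large $i$, a contradiction.

Finally, if $u_0$ is chosen continuously, every coefficient of $P$, $U$ and
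$A$ in the basis of ordered monomials is continuous in $q$. At $q=1$ our
formulae are those of the classical ADHM construction.
\end{proof}

\subsubsection*{An abelian instanton}

Propositions \ref{sd} and \ref{reg} also hold for $N=1$. There are no
classical instantons of rank one, but they exist on the Moyal space
\cite{NS}. The same happens here. Take $N=k=1$, $B_1=0$, $B_2=1$ and
\[
(\Lambda_1,\Lambda_2)=\big(\sqrt{1-q^2},\,0\big)\ \mbox{ if }q<1,\qquad
(\Lambda_1,\Lambda_2)=\big(0,\,\sqrt{q^2-1}\big)\ \mbox{ if }q>1 .
\]
This solves (\ref{eqs}), with $C=\max(1,q^2)$.

\begin{prop}
Let $m\ge4$ and $\cosh\big((m+\frac12)\ln q\big)<\max(q,q^{-1})$, which holds
for all $q\neq1$ close enough to $1$. Then this datum is $m$-regular. It
defines a nonflat selfdual potential of rank one and charge one.
\end{prop}

\begin{proof}
Write $\gamma=x^{21}$, so that $x^{12}=-q\gamma^\star$. Formula (\ref{H})
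becomes
\[
H=C+q|x|^2+\begin{pmatrix}q^2\gamma+q\gamma^\star&(q^2-1)x^{22}\\
0&q\gamma+q^2\gamma^\star\end{pmatrix}.
\]
The entry $\hat R^{\alpha\beta}_{\mu\nu}$ vanishes for $\mu>\beta$, and
equals $q^{\delta_{\alpha\beta}}\delta^\alpha_\nu$ for $\mu=\beta$. Hence
$\sigma$ is triangular, and its diagonal entries are the rescalings
$x^{\alpha\alpha'}\mapsto q^{\delta_{\alpha\beta}+\delta_{\alpha'\beta'}}
x^{\alpha\alpha'}$. Similarly $\tau$ is triangular, with the inverse
rescalings on the diagonal. A diagonal entry of a shift of length at most $m$
thus multiplies $\gamma,\gamma^\star,|x|^2$ by $q^{a+b},q^{a-b},q^{2a}$, for
some integers $a,b$ with $|b|\le m$. So $\vs(H)[r]$ is triangular, with
diagonal entries
\[
C+s^2+qs\,(q^jz+q^{-j}z^\star),\qquad
s=q^{a+1/2}r,\quad z=T^{21},\quad |j|\le m+\tfrac12 .
\]
Unitarity of $T$ gives $q\|z\|\le\min(1,q)$. The hermitean part of such an
entry is therefore at least $C+s^2-2s\min(1,q)\cosh(j\ln q)$, which is
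positive for all $s$ under our hypothesis. Hence all diagonal entries are
invertible, and so is $\vs(H)[r]$.

Selfduality and the value of the charge follow from Propositions \ref{sd} and
\ref{reg}. The vector $\iota^Tu_0$ is a nonzero multiple of $Y^{-1}\Lambda$,
hence of a basis vector of $\CC^2$. By (\ref{F}), the value of $F$ at the
origin is a nonzero multiple of a diagonal entry of $\xi\bar\xi$, so
$F\ne0$.
\end{proof}

\end{document}
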